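\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Isom}{Isom}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness of arithmetic reflection groups]{An elementary proof of the finiteness of arithmetic hyperbolic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that maximal arithmetic hyperbolic reflection groups fall into finitely many conjugacy classes. In each dimension it rests on Vinberg's arithmeticity criterion, the triangle inequality, and one explicit polynomial.
\end{abstract}

\maketitle

\section{Introduction}

By a reflection group we mean a discrete subgroup $\Gamma<\Isom(\HH^n)$, $n\ge2$, which is generated by reflections and has finite covolume. It is called maximal if it is not a proper subgroup of another reflection group. Agol, Belolipetsky, Storm and Whyte \cite{ABSW} and, independently, Nikulin \cite{Nik07} proved that up to conjugacy only finitely many maximal reflection groups are arithmetic. The purpose of this paper is to prove their theorem by elementary means.

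Nikulin showed in 1980 that finiteness holds once the dimension and the degree of the ground field are fixed \cite{Nik80}, and then bounded the degree for $n\ge10$ \cite{Nik81}. Vinberg bounded the dimension \cite{Vin84}. The low dimensions stayed open until Long, Maclachlan and Reid \cite{LMR} settled $n=2$ and Agol \cite{Agol} settled $n=3$, using spectral gaps which come from automorphic forms. Both \cite{ABSW} and \cite{Nik07} depend on such gaps. Fisher and Hurtado \cite{FH} removed this dependence. They bound the degree by studying a two-dimensional face with the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}, which is deduced from the height gap theorem \cite{Bre,CHL}, and they finish by quoting \cite{Nik80}. Raimbault's proof \cite{Rai} also relies on \cite{FHR}. Belolipetsky and Hurtado \cite{BH} avoid \cite{Nik80} by a stronger height gap theorem, whose proof uses Borel's volume formula.

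Our argument needs no spectral theory, volume formula, Margulis lemma or height gap, and it treats all dimensions, compact or not, in the same way. It has three steps. First, the fundamental polyhedron has $n+1$ facets whose normals form a basis with a connected and bounded Gram matrix. Second, for arithmetic $\Gamma$ this matrix belongs to a finite list. To see this we evaluate a fixed integer polynomial on three of the normals, and obtain a nonzero algebraic integer of bounded size all of whose other conjugates are less than $1/4$. Third, a maximal $\Gamma$ is determined by a module lying between the lattice attached to the basis and its dual. All three steps are proved in full. Beyond basic facts on Coxeter polyhedra we quote only Vinberg's criterion (Theorem~\ref{criterion}) and, to pass from each dimension to all dimensions together, his dimension bound (Theorem~\ref{dimension}). The earlier proofs quote a dimension bound for the same purpose.

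{\bf Remark:} The plan of the proof is that of Nikulin \cite{Nik80}. In particular, the first step is his theorem on narrow parts of polyhedra, including the constant $62$ and the idea of looking at the facets farthest from an interior point (see also \cite{Nik00}). The module in the third step goes back to Vinberg \cite{Vin67}. Small integer polynomials were also used to bound degrees by Nikulin \cite{Nik81,Nik11}, and the almost laws of Chen, Hurtado and Lee \cite{CHL} play a similar role. However, Nikulin's bound concerns edge diagrams whose hyperbolic component has at least four vertices, which is why \cite{Nik07} needs dimensions $2$ and $3$ as input. What is new here is the polynomial of section~\ref{polynomial}, which needs only three vertices.

\section{Narrow parts of polyhedra}\label{narrow}

Let $V$ be a real vector space with a symmetric bilinear form $(\cdot,\cdot)$ of signature $(n,1)$. We regard $\HH^n$ as one sheet of the hyperboloid $(x,x)=-1$, so that $\mathrm{O}(V)=\pm\Isom(\HH^n)$. Let $\Gamma$ be a reflection group with fundamental polyhedron $P$. Let $\Sigma$ be the finite set of outward normals to the facets of $P$, scaled so that $(e,e)=2$. We call the elements of $\Sigma$ {\it roots}. The following facts are standard \cite{Vin85}.

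{\bf Fact 1:} $\Gamma$ is generated by the reflections $x\mapsto x-(x,e)e$, $e\in\Sigma$. Distinct roots $e,f$ are not proportional, and $(e,f)\le0$.

{\bf Fact 2:} The cone $C=\{x\in V \mid (x,e)\le0 \text{ for all } e\in\Sigma\}$ has nonempty interior, and its facets are the cones $C_f=C\cap f^\perp$, $f\in\Sigma$. Since $P$ has finite volume, $C$ lies in one half of the cone $(x,x)\le0$. In particular $C$ contains no line.

\begin{definition}
A set of roots is regarded as a graph in which distinct $e,f$ are joined when $(e,f)\ne0$. The word {\it connected} always refers to this graph. Distinct roots $e,f$ are {\it neighbors} if $(e,f)\ge-2$, that is, if their hyperplanes meet in $\HH^n$ or at infinity. We write $N(f)$ for the set of neighbors of $f$, and call $f$ {\it free} if it is orthogonal to all of them.
\end{definition}

\begin{lemma}\label{star}
For every root $f$, the set $N(f)\cup\{f\}$ spans $V$, and one of its connected components contains all of $N(f)$. Consequently, if $f$ is not free then $N(f)\cup\{f\}$ is connected, and if $f$ is free then $N(f)$ is connected and spans $f^\perp$.
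\end{lemma}

\begin{proof}
Each facet of $C_f$ has the form $C_f\cap e^\perp$ for a root $e\ne f$. It has dimension $n-1\ge1$, so it contains some $x\ne0$ with $(x,x)\le0$. The form is positive semidefinite on $x^\perp$, which contains $e$ and $f$, so $e\in N(f)$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{facet}
C_f=\{x\in f^\perp \mid (x,e)\le 0 \text{ for all } e\in N(f)\}.
\end{equation}
Since $C_f$ contains no line, $N(f)\cup\{f\}$ spans $V$.

The spans of the components of $N(f)\cup\{f\}$ thus decompose $V$ as an orthogonal direct sum, in which all summands but one are positive definite. Let $T$ be a component with positive definite span. Take $x$ in the relative interior of $C_f$, so that $(x,e)<0$ for all roots $e\ne f$, and let $x'$ be its orthogonal projection to the span of $T$. For $e\in N(f)\cup\{f\}$, the product $(x',e)$ equals $(x,e)$ if $e\in T$, and is zero otherwise. So $x'\in C_f$ by \eqref{facet}, which gives $(x',x')\le0$ and hence $x'=0$. Then $x$ is orthogonal to $T$, so $T=\{f\}$.
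\end{proof}

Fix a vector $o$ in the interior of $C$, and define the {\it radius} of a root $e$ to be $r_e=-1/(e,o)>0$. (Up to a common factor, this is the Euclidean radius of the hyperplane of $e$ in the ball model centered at $o$.)

\begin{lemma}\label{chain}
Let $e,f_1,\dots,f_m,e'$, with $m\le3$, be a sequence of roots in which consecutive terms are neighbors. If there is an $r$ with $r_{f_1},\dots,r_{f_m}\le r\le r_e,r_{e'}$, then $(e,e')\ge-62$.
\end{lemma}

\begin{proof}
For a root $f$ put $c_f=r_ff/\sqrt2$. The product $(c_f,o)$ does not depend on $f$, so the differences $c_f-c_g$ lie in the Euclidean space $o^\perp$, and
$$\|c_f-c_g\|^2=r_f^2+r_g^2-r_fr_g\,(f,g).$$
For neighbors this gives $\|c_f-c_g\|\le r_f+r_g$. By the triangle inequality, $\|c_e-c_{e'}\|\le r_e+r_{e'}+6r$. Squaring and dividing by $r_er_{e'}$, we get
$$-(e,e')\le 2+\frac{12r}{r_e}+\frac{12r}{r_{e'}}+\frac{36r^2}{r_er_{e'}}\le62. \qedhere$$
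\end{proof}

\begin{theorem}[Nikulin \cite{Nik80}]\label{basis}
There is a connected set of roots $e_0,\dots,e_n$ which is a basis of $V$ and satisfies $|(e_i,e_j)|\le62$ for all $i,j$.
\end{theorem}

\begin{proof}
It is enough to find a connected set $S\subset\Sigma$ which spans $V$ and in which all products are at least $-62$. Indeed, suppose that $B\subset S$ is nonempty, connected and linearly independent, with span $W\ne V$. Some edge of $S$ joins a root in $W$ to a root outside $W$. The latter is not orthogonal to $B$, and may be added to it. In this way a single root grows to a connected basis.

Order the roots by increasing radius, breaking ties arbitrarily. Call a root {\it minimal} if it precedes all its neighbors. A neighbor of a minimal root is not minimal. If some minimal root $f$ is not free, take $S=N(f)\cup\{f\}$ and apply Lemmas \ref{star} and \ref{chain} with $r=r_f$. So we may assume that every minimal root is free.

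Let $e$ be the first root which is not minimal, and put $r=r_e$. Roots preceding $e$ are minimal, free, and of radius at most $r$, while non-minimal roots have radius at least $r$. Choose a neighbor $f$ of $e$ which precedes $e$. By Lemma \ref{star}, $N(e)$ has at least $n\ge2$ elements and lies in one component of $N(e)\cup\{e\}$. Since $(f,e)=0$, there must be $h\in N(e)$ with $h\ne f$ and $(h,f)\ne0$.

If $h$ comes after $e$, put $g=h$. If $h$ precedes $e$, then $h$ is free, so $N(h)$ spans $h^\perp\ne f^\perp$. In this case choose $g\in N(h)$ with $(g,f)\ne0$, and note that $g$ is not minimal. In both cases
$$g\ne f,\qquad (g,f)\ne0,\qquad r_g\ge r.$$

Take $S=N(f)\cup\{g\}$. The set $N(f)$ is connected and spans $f^\perp$, and $g$ is neither contained in $f^\perp$ nor orthogonal to it. Hence $S$ is connected and spans $V$. All roots in $S$ have radius at least $r$. Any two of them are the ends of a sequence of neighbors whose intermediate terms are $f$, or $f,e$, or $f,e,h$, the last occurring only when $h$ precedes $e$. These terms have radius at most $r$, so Lemma \ref{chain} applies.
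\end{proof}

\section{A small integer polynomial}\label{polynomial}

In this section we construct a polynomial in the entries of
$$A=\begin{pmatrix}2&a&x\\a&2&y\\x&y&2\end{pmatrix}$$
which is small whenever $A$ is positive definite. Put
$$u=x^2+y^2-axy,\qquad w=\tfrac12\det A=4-a^2-u.$$
Define $U_m\in\ZZ[a]$ by $U_1=1$, $U_2=a$ and $U_{m+1}=aU_m-U_{m-1}$, so that $U_m(2\cos\theta)=\sin m\theta/\sin\theta$. Let
$$D(a)=\prod_{0\le p<q\le6}U_{q-p}(a),\qquad \Phi(a,x,y)=(uw)^{21}D(a)^4.$$
The product defining $D$ has $21$ factors. Its zeros are the numbers $2\cos(\pi j/m)$ with $0<j<m\le6$, all of which lie in $\QQ(\sqrt2,\sqrt3,\sqrt5)$. Each $U_m$ is even or odd, so $\Phi$ is an integer polynomial in $a^2$, $x^2$, $y^2$ and $axy$.

\begin{lemma}\label{small}
If $A$ is real and positive definite, $(x,y)\ne(0,0)$ and $D(a)\ne0$, then $0<\Phi(a,x,y)<\frac14$.
\end{lemma}

\begin{proof}
We have $|a|<2$, so $u>0$. Also $w>0$, and therefore $\Phi>0$. Write $a=2\cos\theta$. Since $u+w=4-a^2=(2\sin\theta)^2$, we have $uw\le\frac14(2\sin\theta)^4$. With $z=e^{2i\theta}$, this gives
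$$\Phi\le 4^{-21}\prod_{0\le p<q\le6}\bigl(2\sin(q-p)\theta\bigr)^4=4^{-21}\prod_{0\le p<q\le6}|z^q-z^p|^4.$$
The product $\prod(z^q-z^p)$ is a $7\times7$ Vandermonde determinant with entries of modulus one. By Hadamard's inequality its modulus is at most $7^{7/2}$. Thus $\Phi\le7^{14}/4^{21}=(7/8)^{14}<\frac14$.
\end{proof}

\begin{lemma}\label{bounded}
If $|a|,|x|,|y|\le62$, then $|\Phi(a,x,y)|<4^{798}$.
\end{lemma}

\begin{proof}
Both $|u|$ and $|w|$ are at most $62^3+3\cdot62^2+4<2^{18}$. The recursion gives $|U_m(a)|\le64^{m-1}$, and $\sum_{p<q}(q-p-1)=35$, so $|D(a)|\le2^{210}$. Hence $|\Phi|<2^{36\cdot21+4\cdot210}=4^{798}$.
\end{proof}

\section{Gram matrices of arithmetic reflection groups}

A {\it cyclic product} is a number of the form $(f_1,f_2)(f_2,f_3)\cdots(f_m,f_1)$, where $f_1,\dots,f_m$ are roots, not necessarily distinct. Let $K$ be the field generated by all products $(e,f)$ of roots. The {\it ground field} $k\subset K$ is the subfield generated by the cyclic products. Arithmeticity will be used only through the following criterion.

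\begin{theorem}[Vinberg \cite{Vin67}; see also {\cite[\S3]{Bel}}]\label{criterion}
The reflection group $\Gamma$ is arithmetic if and only if the following conditions hold.
\begin{enumerate}
\item $K$ is a totally real number field.
\item For every embedding $\sigma:K\to\RR$ which is not the identity on $k$, the matrix $\bigl(\sigma((e,f))\bigr)_{e,f\in\Sigma}$ is positive semidefinite.
\item All cyclic products are algebraic integers.
\end{enumerate}
\end{theorem}

Assume from now on that $\Gamma$ is arithmetic, and let $\cO$ be the ring of integers of $k$. Let $e_0,\dots,e_n$ be a basis given by Theorem \ref{basis}, and let $G$ be its Gram matrix.

\begin{lemma}\label{field}
If $\sigma:K\to\RR$ is not the identity on $k$, then $\sigma(G)$ is positive definite. Moreover, $k=\QQ(\det G)$.
\end{lemma}

\begin{proof}
The matrix $\sigma(G)$ is positive semidefinite and nonsingular, hence positive definite. Decomposing permutations into cycles shows that $\det G\in k$. Every embedding of $k$ extends to $K$, and $\det G<0<\sigma(\det G)$ for $\sigma$ as above. So only the identity embedding of $k$ fixes $\det G$, which means that $\det G$ generates $k$.
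\end{proof}

\begin{theorem}\label{gram}
We have $[k:\QQ]<800$. For each $n$, the matrix $G$ belongs to a finite set which does not depend on $\Gamma$.
\end{theorem}

\begin{proof}
Let $d=[k:\QQ]$, and assume that $d>1$. If every off-diagonal entry of $G$ is a zero of $D$, then $k\subset\QQ(\sqrt2,\sqrt3,\sqrt5)$ and $d\le8$ by Lemma \ref{field}. Otherwise, number the basis so that $a=(e_0,e_1)$ satisfies $D(a)\ne0$. Since the basis is connected and $n\ge2$, we can also arrange that $x=(e_0,e_2)$ and $y=(e_1,e_2)$ are not both zero.

The numbers $a^2$, $x^2$, $y^2$ and $axy$ are cyclic products, so $\xi=\Phi(a,x,y)$ lies in $\cO$. Extend any of the $d-1$ non-identity embeddings of $k$ to $\sigma:K\to\RR$. By Lemma \ref{field} and the injectivity of $\sigma$, the triple $\sigma(a),\sigma(x),\sigma(y)$ satisfies the hypotheses of Lemma \ref{small}. Hence $0<\sigma(\xi)<\frac14$. In particular $\xi\ne0$, and Lemma \ref{bounded} gives
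$$1\le|\mathrm{Norm}_{k/\QQ}(\xi)|<4^{798}\cdot4^{-(d-1)}.$$
Thus $d<800$.

Now each $(e_i,e_j)^2$ is an element of $\cO$ which is at most $62^2$, and whose images under the other embeddings of $k$ lie in $[0,4]$. Its minimal polynomial therefore has bounded degree and bounded integer coefficients. This leaves finitely many possibilities for each entry of $G$.
\end{proof}

\section{Finiteness of maximal arithmetic reflection groups}

To deal with all dimensions together we recall the following bound.

\begin{theorem}[Vinberg \cite{Vin84}; see also {\cite[Thm.~1.1]{Bel}}]\label{dimension}
If $\Isom(\HH^n)$ contains an arithmetic reflection group, then $n<30$.
\end{theorem}

We can now prove the main theorem.

\begin{theorem}\label{main}
For each $n\ge2$, the maximal arithmetic reflection groups in $\Isom(\HH^n)$ form finitely many conjugacy classes. The total number of classes over all $n\ge2$ is also finite.
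\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{dimension}, so fix $n$. The bases of $V$ with a given Gram matrix form one orbit of $\mathrm{O}(V)$, hence at most two orbits of $\Isom(\HH^n)$. By Theorem \ref{gram}, after conjugating $\Gamma$ we may assume that $e_0,\dots,e_n$ is one of finitely many bases. Fix one of them. It determines $k$ by Lemma \ref{field}. We will show that it occurs for only finitely many maximal arithmetic $\Gamma$.

To a sequence of roots $e_0,f_1,\dots,f_m$, $m\ge0$, attach the vector
\begin{equation}\label{path}
v=(e_0,f_1)(f_1,f_2)\cdots(f_{m-1},f_m)\,f_m,
\end{equation}
where $v=e_0$ if $m=0$. Let $M\subset V$ be the $\cO$-module spanned by all these vectors. The product of two of them is a cyclic product, so $(M,M)\subset\cO$. For a root $f$, the vector $(v,f)f$ is again of the form \eqref{path}. So $M$ is preserved by the reflections $v\mapsto v-(v,f)f$, and hence by $\Gamma$.

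For each $i$ choose, independently of $\Gamma$, a path from $e_0$ to $e_i$ in the connected graph $\{e_0,\dots,e_n\}$. The corresponding vector \eqref{path} is $v_i=p_ie_i$, with $0\ne p_i\in K$. Put
$$L=\cO v_0\oplus\dots\oplus\cO v_n,\qquad L^*=\{v\in V \mid (v,v_i)\in\cO \text{ for all } i\}.$$
These modules do not depend on $\Gamma$, and
$$L\subset M\subset L^*.$$
The map $v\mapsto((v,v_i))_i$ identifies $L^*$ with $\cO^{n+1}$, and $L$ with the image of the nonsingular matrix $((v_i,v_j))$ with entries in $\cO$. Thus $L^*/L$ is finite, and there are only finitely many possibilities for $M$. It remains to recover $\Gamma$ from $M$.

\begin{lemma}
The group $\Lambda=\{\gamma\in\Isom(\HH^n) \mid \gamma M=M\}$ is discrete.
\end{lemma}

\begin{proof}
An element $\gamma\in\Lambda$ is determined by the numbers $(\gamma v_i,v_j)\in\cO$. Let $\sigma:K\to\RR$ be an embedding which is not the identity on $k$. The matrix with entries $\sigma((v_i,v_j))=\sigma(p_i)\sigma(p_j)\sigma((e_i,e_j))$ is positive definite by Lemma \ref{field}. Since $\gamma v_i\in M\subset kL$, the Cauchy--Schwarz inequality for this matrix gives
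$$\sigma((\gamma v_i,v_j))^2\le\sigma((\gamma v_i,\gamma v_i))\,\sigma((v_j,v_j))=\sigma((v_i,v_i))\,\sigma((v_j,v_j)).$$
So if $\gamma$ is confined to a compact set, the algebraic integers $(\gamma v_i,v_j)$ are bounded in every embedding of $k$, and take finitely many values.
\end{proof}

The subgroup generated by all reflections in $\Lambda$ is discrete and contains $\Gamma$, so it is a reflection group. If $\Gamma$ is maximal, it must be equal to this subgroup. Hence $M$ determines $\Gamma$, and the proof is complete.
\end{proof}

\section{Conclusion}

Maximality entered only in the last paragraph of the proof. Without it, the argument shows directly that every arithmetic reflection group in $\HH^n$ is conjugate into one of finitely many groups $\Lambda$. Every step is explicit: the bound on the degree gives a finite list of matrices $G$, and each $G$ gives a finite list of modules $M$.

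We have made no attempt to optimize the constants. The degree of the ground field is known to be at most $25$, by combining Nikulin's work \cite{Nik11} with spectral estimates in dimensions $2$ and $3$ (see \cite[\S3]{Bel}). It would be interesting to know how close one can come to this value by using a larger Vandermonde determinant, or a better polynomial than $uw$, in section~\ref{polynomial}.

\end{document}
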